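\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\s}[1]{\mathsf{#1}}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\W}{\mathcal W}
\newcommand{\Sp}{\mathcal S}
\newcommand{\U}{\mathbin{\mathsf U}}
\newcommand{\G}{\mathsf G}
\newcommand{\F}{\mathsf F}
\newcommand{\sq}{\sqsubset}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\da}{\mathop{\downarrow}}

\begin{document}

\title{Order-Ideals and Expanding Products over Linear Time}
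\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the expanding products of the linear-time modal logics $\m{K4.3}$ and $\m{S4.3}$ with $\m{K4}$, $\m{S4}$, $\m{K4.3}$ and $\m{S4.3}$ are decidable. The proof replaces a model by a finitely based order-ideal of a well-quasi-order. It extends to rational time, to positive occurrences of ``until'', and to monodic first-order formulas over expanding linear orders. We also show that each of these products becomes undecidable when ``until'' may be negated.
\end{abstract}

\section{Introduction}\label{s:intro}

This paper solves the decision problem for expanding products of transitive modal logics over linear time. Its main tool is a finiteness argument taken from the theory of join-completions of ordered algebras.

An \emph{expanding model} assigns a transitive relational structure, called a \emph{state}, to each moment of a flow of time. Points may be added as time passes, but they are never removed. Formulas have one modality that looks forward in time and another that follows the relation of the current state. The \emph{expanding product} $(L_1\times L_2)^e$, introduced in~\cite{KZ03}, is the set of formulas valid when time is a frame for $L_1$ and the states are frames for $L_2$.

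With constant domains, products of transitive logics are usually undecidable~\cite{RZ01,GKWZ05}. Gabelaia, Kurucz, Wolter and Zakharyaschev~\cite{GKWZ06} discovered that expanding domains can restore decidability. Their proof uses Kruskal's theorem and requires time to have no infinite ascending chains. Over the time line $\langle\N,<\rangle$, undecidability returns~\cite{KWZ05}. The standard logics of linear time, $\m{K4.3}$ and $\m{S4.3}$, fall under neither result. Their expanding products with $\m{K4}$, $\m{S4}$, $\m{K4.3}$ and $\m{S4.3}$ are recursively enumerable, and to our knowledge their decidability has been open since~\cite{GKWZ06}. A question of the same kind is raised in~\cite[Section~6]{HK15}. Recent work treats expanding products with a G\"odel--L\"ob component~\cite{CFJS26} and the intuitionistic modal logics $\m{IK4}$ and $\m{IS4}$~\cite{Pia26,GKMS26,FD26}. In the latter logics time branches, so different eventualities can be met on different branches. In linear time they must all be placed in a single order.

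Our starting point is the proof of the finite embeddability property by Gil-F\'erez, Spada, Tsinakis and Zhou~\cite[Section~5]{GSTZ17}, which builds on~\cite{BvA05}. They pull an order-ideal of an infinite algebra back to a well-quasi-ordered algebra of terms, where Higman's lemma gives it a finite description. We pull the states of an infinite model back to the finite labelled words or forests, which we call \emph{configurations}. The result is again a finitely described order-ideal. We do not extract a finite model from it. Instead we show that the ideal is itself a certificate of satisfiability.

The paper is organized as follows. Section~\ref{s:prelim} fixes the languages and reduces formulas to a normal form, called a \emph{specification}. A formula is \emph{positive} if every occurrence of the until operator $\U$ in it lies under an even number of negations; the operators ``eventually'' and ``always'' are unrestricted. Section~\ref{s:invariants} isolates three closure conditions on order-ideals of configurations, and calls the ideals that satisfy them \emph{invariants}.

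\begin{thm}[See Theorem~\ref{thm:invariant}]
A specification has an expanding model over some linear order if and only if it has an invariant.
\end{thm}

The closure conditions involve no fairness: of finitely many pending eventualities, they ask only that one be met next. This suffices because a finite set of Skolem terms can be evaluated in chronological order, after which compactness supplies a model. In Section~\ref{s:decidability} we observe that invariants can be recognized effectively.

\begin{thm}[See Theorem~\ref{thm:decidable}]
Let time range over all linear orders, or let it be $\langle\Q,<\rangle$. Satisfiability in expanding models is decidable for positive modal formulas over transitive states, and for positive monodic first-order formulas over linearly ordered states.
\end{thm}

\begin{cor}[See Corollary~\ref{cor:products}]
The logic $(L_1\times L_2)^e$ is decidable whenever $L_1\in\{\m{K4.3},\m{S4.3}\}$ and $L_2\in\{\m{K4},\m{S4},\m{K4.3},\m{S4.3}\}$.
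\end{cor}

Section~\ref{s:until} shows that positivity cannot be dropped. A negated until can say that something happens arbitrarily soon, and this is enough to force finite chains of exactly known content.

\begin{thm}[See Theorem~\ref{thm:undecidable}]
Over all linear orders, and over $\langle\Q,<\rangle$, satisfiability of arbitrary modal formulas with $\U$ in expanding models is undecidable, whether the states are frames for $\m{K4}$, $\m{S4}$, $\m{K4.3}$ or $\m{S4.3}$.
\end{thm}

Several further ingredients have precedents. Passing to the earliest of finitely many eventualities is the idea behind the tableau rule for $\m{S4.3}$; see~\cite{Gor99}. Searching for a finitely described invariant is familiar from channel systems and well-structured systems~\cite{Pac87,FS01}. The normal form is the usual renaming for monodic formulas~\cite{HWZ00}. Section~\ref{s:until} excludes errors by a round trip, as do lower bounds for lossy machines~\cite{Sch10}, and it uses the standard device of alternating colours for reflexive frames~\cite{GKWZ05}.

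\section{Preliminaries}\label{s:prelim}

We recall here the models and languages under study, together with the classical theorems on which the decision procedure rests.

A \emph{state} is a nonempty set with a transitive relation $\sq$ and some unary predicates. If $a\sq b$, we say that $b$ is \emph{above} $a$. An \emph{expanding model} consists of a strict linear order $\langle T,<\rangle$ and states $\m M_t$, $t\in T$, such that for $t<t'$ the domain and the relation of $\m M_t$ are included in those of $\m M_{t'}$. The unary predicates may change freely. It is often required that the relation at $t$ be the restriction of the relation at $t'$. Every model that we construct to witness satisfiability has this property, so our theorems hold under either convention.

\emph{Monodic formulas} are built from unary predicates, $\sq$ and $=$ by means of $\neg$, $\wedge$, $\exists$ and the temporal operators $\G$ and $\U$, subject to the condition that $\G\varphi$ and $\varphi\U\psi$ have at most one free variable. At a moment $t$, quantifiers range over $M_t$, and
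\begin{itemize}
\item $\G\varphi$ holds if $\varphi$ holds at every $t'>t$;
\item $\varphi\U\psi$ holds if, for some $t'>t$, $\psi$ holds at $t'$ and $\varphi$ holds throughout the open interval $(t,t')$.
\end{itemize}
We write $\F\varphi$ for $\neg\G\neg\varphi$. \emph{Modal formulas} are built from propositional variables with $\neg$, $\wedge$, $\Diamond$, $\G$ and $\U$. They are regarded as monodic formulas by reading variables as unary predicates and $\Diamond\varphi$ as $\exists y\,(x\sq y\wedge\varphi(y))$. As usual, $\Box=\neg\Diamond\neg$. A formula is \emph{positive} if each occurrence of $\U$ lies under an even number of negations. In particular, every formula without $\U$ is positive.

\begin{definition}
A \emph{specification} $\Sp$ consists of a finite set $\Pi$ of unary predicates, a predicate $I\in\Pi$, a first-order sentence $\theta$ in $\sq$, $=$ and $\Pi$, a set of pairs from $\Pi$, called \emph{persistence rules}, and a set of triples from $\Pi$, called \emph{eventuality rules}. A \emph{model} of $\Sp$ is an expanding model in which $I$ is nonempty at some moment, every state satisfies $\theta$, and the following hold at all moments and points:
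\begin{align*}
P&\to\G(P\wedge Q) &&\text{for each persistence rule $(P,Q)$,}\\
P&\to(P\wedge Q)\U R &&\text{for each eventuality rule $(P,Q,R)$.}
\end{align*}
We call $\Sp$ \emph{modal} if $\theta=\forall x\,\psi(x)$ for a modal formula $\psi$ without temporal operators.
\end{definition}

\begin{lemma}\label{lem:renaming}
From a positive monodic formula $\varphi(x)$ one can compute a specification $\Sp$, which is modal if $\varphi$ is, with the following properties. Every model of $\Sp$ satisfies $\varphi$ somewhere, and every expanding model that satisfies $\varphi$ somewhere becomes a model of $\Sp$ when the new predicates are suitably interpreted.
\end{lemma}

\begin{proof}
Push negations down to the atoms, replacing $\neg\G\psi$ by $\top\U\neg\psi$. By positivity, no negated $\U$ arises. Introduce a predicate $P_\psi$ whenever $\psi$ is $\varphi$, a subformula headed by a temporal operator, or an argument of such a subformula. Let $\psi^*$ result from $\psi$ by replacing each maximal temporal subformula $\chi(y)$ by $P_\chi(y)$. If $\chi$ is a sentence, we regard it as a formula in a dummy variable and use $\exists y\,P_\chi(y)$ instead. Let $\theta$ say that $P_\psi(x)\to\psi^*(x)$ for all $x$ and all these $\psi$. Take $I=P_\varphi$ and the rules $(P_{\G\psi},P_\psi)$ and $(P_{\psi\U\psi'},P_\psi,P_{\psi'})$.

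All operators outside the literals are monotone, so an induction shows that $P_\psi$ implies $\psi$ in every model of $\Sp$. For the converse, interpret $P_\psi$ as $\psi$. The rules hold because $\G\psi$ implies $\G\G\psi$, and because $\psi\U\psi'$ remains true at all moments before its witness.
\end{proof}

An expanding model is a two-sorted first-order structure, and being a model of $\Sp$ is a first-order property. Hence a specification with a model has a countable one, and the specifications without a model form a recursively enumerable set. The same is true if time is required to be dense without a last point, or the states to be strict linear orders.

An \emph{order-ideal} of a partially ordered set $\m K$ is a downward closed subset. The order-ideals form the largest join-completion $\mathcal L(\m K)$ of $\m K$. If $\m K$ is well-quasi-ordered, then the complement of each $\W\in\mathcal L(\m K)$ has finitely many minimal elements, and these determine $\W$. We use the following theorems.
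\begin{enumerate}[(i)]
\item (Higman~\cite{Hig52}) The words over a finite alphabet are well-quasi-ordered by the (scattered) subword relation.
\item (Kruskal~\cite{Kru60}) The finite trees with labels from a finite set are well-quasi-ordered by the injective maps that preserve labels and meets.
\item (Rabin~\cite{Rab69}) The monadic second-order theory of the full binary tree is decidable, and finiteness of sets is definable in it.
\end{enumerate}

\section{Invariant order-ideals of configurations}\label{s:invariants}

The goal of this section is Theorem~\ref{thm:invariant}, which expresses the existence of a model as a property of a single order-ideal. We first show how a model gives rise to such an ideal, and then reverse the process in two steps.

Fix a specification $\Sp$. We treat two cases together, each with its own countable structure $\m U$.
\begin{enumerate}
\item[(L)] The specification is arbitrary and states are required to be strict linear orders. Here $\m U=\langle\Q,<\rangle$.
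\item[(T)] The specification is modal and states are arbitrary. Here $\m U$ is the set $\N^*$ of finite words over $\N$, ordered by the proper prefix relation.
\end{enumerate}
A \emph{labelled set} is a nonempty subset of $\m U$ with a subset of $\Pi$ attached to each point. With the order inherited from $\m U$, it is a state. A \emph{configuration} is a finite labelled set. Let $\m K$ be the set of configurations up to isomorphism, ordered by embeddability as an induced labelled substructure. We do not distinguish between a configuration and its isomorphism type when we speak of membership in a subset of $\m K$.

A \emph{request} of a configuration $A$ is a pair $(a,\rho)$ in which $\rho=(P,Q,R)$ is an eventuality rule and $a$ has $P$ in $A$. An \emph{update} of $A$ is a configuration $A'$ on the same set such that, for every persistence rule $(P,Q)$, each point that has $P$ in $A$ has $P$ and $Q$ in $A'$. The update \emph{fulfils} the request $(a,(P,Q,R))$ if $a$ has $R$ in $A'$, and \emph{keeps} it if $a$ has $P$ and $Q$ in $A'$.

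\begin{definition}\label{def:invariant}
An order-ideal $\W\in\mathcal L(\m K)$ is an \emph{invariant} for $\Sp$ if the following conditions hold.
\begin{enumerate}[({I}1)]
\item Some member of $\W$ has a point with $I$.
\item Every configuration in $\W$ is a labelled subset of a labelled set $M$ such that $M\models\theta$ and all nonempty finite subsets of $M$ are in $\W$.
\item For every $A\in\W$ and every nonempty set $X$ of requests of $A$, some update $A'\in\W$ fulfils at least one member of $X$ and keeps all those that it does not fulfil.
\end{enumerate}
The invariant is \emph{dense} if, in addition,
\begin{enumerate}[({I}1),start=4]
\item for every $A\in\W$ and every set $X$ of requests of $A$, some update $A'\in\W$ keeps all members of $X$.
\end{enumerate}
\end{definition}

By a \emph{homomorphism} of states we mean a map that preserves $\sq$ and sends each point to a point with exactly the same predicates.

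\begin{lemma}\label{lem:pullback}
Given a countable model of $\Sp$, let $\W$ consist of the configurations that have a homomorphism into one of its states. Then $\W$ is an invariant. It is dense if time is dense and has no last point.
\end{lemma}

\begin{proof}
Clearly $\W$ is an order-ideal satisfying (I1). Let $h\colon A\to\m M_t$ be a homomorphism.

We verify (I2). In case (L), $h$ is an embedding. Since $\m M_t$ is a countable linear order, $h^{-1}$ extends to an embedding of $\m M_t$ into $\Q$, and we take its image as $M$.

In case (T), assume that $M_t\subseteq\N$. For each $a\in A$ choose $k_a\in\N$ such that the word $ak_a$ is not a prefix of any element of $A$. The words $ak_a$ are then pairwise incomparable. Let $M$ consist of $A$ and all words
\[
ak_ax_1\cdots x_n\qquad\text{with $a\in A$, $n\geq1$ and $h(a)\sq x_1\sq\dots\sq x_n$ in $\m M_t$.}
\]
Send such a word to $x_n$ and give it the label of $x_n$. By transitivity, this extends $h$ to a homomorphism $M\to\m M_t$, so all nonempty finite subsets of $M$ are in $\W$. Moreover, whenever $h(u)\sq x$ there is $u'\in M$ above $u$ with $h(u')=x$. Thus $h$ is a bounded morphism, and since $\Sp$ is modal, $M\models\theta$.

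For any $t'>t$, give each $a\in A$ the label of $h(a)$ in $\m M_{t'}$. This defines an update $A_{t'}\in\W$. Given a set $X$ of requests, choose for each $(a,\rho)\in X$ a moment that witnesses the rule $\rho$ for $h(a)$ at $t$. If $X$ is nonempty and $t'$ is the earliest of these finitely many moments, then $A_{t'}$ is as required in (I3). For (I4), take $t'>t$ earlier than all the chosen moments.
\end{proof}

For the converse we introduce terms that name the moments and points a model has to contain. Let $\forall x_1\dots x_m\,\theta_0$ be a Skolem form of $\theta$. Thus $\theta_0$ is quantifier-free, and its terms are variables or expressions $f(x_1,\dots,x_k)$ with $k\leq m$ and $f$ one of finitely many Skolem symbols. We start from a \emph{time term} $\s t$ and a \emph{point term} $\s x$. If $s,s'$ are time terms and $u,u_1,\dots,u_k$ are point terms, then
\begin{itemize}
\item $f(s,u_1,\dots,u_k)$ is a point term, for each $k$-ary Skolem symbol $f$;
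\item $c_\rho(s,u)$ is a time term, for each eventuality rule $\rho$;
\item when dense time is wanted, $d(s,s')$ is a time term.
\end{itemize}
A \emph{fragment} is a finite set of terms that contains $\s t$ and $\s x$ and is closed under subterms.

We shall evaluate a fragment partially in a sequence of configurations $A_0,\dots,A_N$ whose underlying sets increase. A time term $s$ may receive a value $|s|\in\{0,\dots,N\}$. A point term $u$ may receive a \emph{date of birth} $i\leq N$ together with a value $|u|\in A_i$. We say that $u$ is \emph{alive at} $s$ if both have values and $u$ is born no later than $|s|$. Two terms with the same value may have different dates of birth.

\begin{lemma}\label{lem:approximation}
Suppose that $\Sp$ has an invariant $\W$, which is dense if terms $d(s,s')$ are in use. Every fragment $S$ has a partial evaluation with the following properties.
\begin{enumerate}[(a)]
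\item We have $|\s t|=0$, the term $\s x$ is born at $0$, and $|\s x|$ has $I$ in $A_0$.
\item If $(P,Q)$ is a persistence rule and $a$ has $P$ in $A_i$, then $a$ has $P$ and $Q$ in $A_j$ for all $j>i$.
\item Suppose that $u_1,\dots,u_m$ are alive at $s$ and that all the terms $f(s,u_1,\dots,u_k)$ are in $S$. Then these terms are alive at $s$, and $\theta_0$ holds in $A_{|s|}$ when $x_j$ is read as $|u_j|$ and $f(x_1,\dots,x_k)$ as $|f(s,u_1,\dots,u_k)|$.
\item Let $\rho=(P,Q,R)$ and $c=c_\rho(s,u)\in S$. If $u$ is alive at $s$ and $|u|$ has $P$ in $A_{|s|}$, then $c$ has a value $|c|>|s|$. Moreover, $|u|$ has $R$ in $A_{|c|}$, and has $P$ and $Q$ in $A_j$ for $|s|<j<|c|$.
\item If $d=d(s,s')\in S$ and $s$ has a value, then $d$ has a value $|d|>|s|$. If also $s'$ has a value $|s'|>|s|$, then $|d|<|s'|$.
\end{enumerate}
\end{lemma}

\begin{proof}
We proceed in stages. Stage $i$ begins with a configuration $B_i\in\W$, and the time terms of value $i$ are fixed before it begins. By (I1), we may take $B_0$ to be a single point with $I$. We evaluate $\s t$ and $\s x$ as in (a).

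At stage $i$, use (I2) to extend $B_i$ to a labelled set $M\models\theta$, and fix Skolem functions $f^M$ on $M$. As long as there is an unevaluated term $f(s,u_1,\dots,u_k)\in S$ such that $|s|=i$ and all $u_j$ have values, give it the value $f^M(|u_1|,\dots,|u_k|)$ and the date of birth $i$. Let $A_i\subseteq M$ consist of $B_i$ and these values. Then $A_i\in\W$. No term is born at $i$ after this step, so (c) holds for $|s|=i$.

Call a term $c_\rho(s,u)\in S$ \emph{open} if it satisfies the hypothesis of (d) and has no value yet. We maintain that, for each open term, $(|u|,\rho)$ is a request of $A_i$. This is true by definition at stage $|s|$, which is when the term becomes open. Let $X$ be the set of these requests, and apply the first of the following clauses that is applicable.
\begin{enumerate}[(1)]
\item Some term $d(s,s')\in S$ has no value although $s$ has one. Choose such a term of maximal length and give it the value $i+1$. Let $B_{i+1}$ be an update of $A_i$ supplied by (I4) for $X$.
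\item The set $X$ is nonempty. Let $B_{i+1}$ be an update of $A_i$ supplied by (I3) for $X$. Give the value $i+1$ to every open term whose request is fulfilled.
\item Stop, with $N=i$.
\end{enumerate}
The request of a term that remains open is kept, so it is a request of $A_{i+1}$. Each application of (1) or (2) evaluates a new member of the finite set $S$. Hence the process stops, and it does so with no open terms. This gives (d) and the first assertion of (e). Since each $B_{i+1}$ is an update of $A_i$, we also have (b).

Finally, let $|s|<|s'|$ and suppose that $d(s,s')\in S$ has no value when the clause is selected at stage $|s'|-1$. Then clause (1) is applied. It evaluates just one term, which is at least as long as $d(s,s')$ and therefore is not $s'$. This contradicts the value of $s'$, and so $|d(s,s')|<|s'|$.
\end{proof}

\begin{theorem}\label{thm:invariant}
In each of the cases \textup{(L)} and \textup{(T)}, a specification has a model if and only if it has an invariant. It has a model whose time is dense and has no last point if and only if it has a dense invariant.
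\end{theorem}

\begin{proof}
One direction is Lemma~\ref{lem:pullback}. For the other, choose an evaluation of each fragment as in Lemma~\ref{lem:approximation}. The fragments are directed by inclusion. Hence there is an ultrafilter on the set of fragments such that any given term belongs to almost all of them. We say that a statement about terms holds \emph{almost always} if it holds in the evaluations of almost all fragments.

Consider the terms that almost always have a value, and identify two of them if their values almost always agree. Let $T$ and $D$ be the resulting sets of classes of time terms and point terms. Put $[s]<[s']$ if almost always $|s|<|s'|$, and $[u]\sq[u']$ if almost always $|u|$ precedes $|u'|$ in $\m U$. Then $T$ is a strict linear order, and $\sq$ is a strict partial order on $D$, which is linear in case (L).

For $t=[s]$, let $M_t$ be the set of classes of the point terms that are almost always alive at $s$. For such a term $u$, let $[u]$ have the predicate $P$ at $t$ if almost always $|u|$ has $P$ in $A_{|s|}$. These definitions are independent of the choice of $s$, and the labels are independent of the choice of $u$. The sets $M_t$ contain $[\s x]$ and increase with $t$, so we have an expanding model.

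Fix $s$. By (c), the terms that are almost always alive at $s$ are closed under the operations $f(s,-,\dots,-)$. They satisfy $\forall x_1\dots x_m\,\theta_0$ when equality is read as our identification of terms. Hence they satisfy $\theta$ under this reading. The identification is a congruence for $\sq$ and for the labels at $[s]$, which are the only nonlogical symbols of $\theta$. Therefore $\m M_{[s]}\models\theta$.

By (a), $I$ is nonempty at $[\s t]$, and by (b) the persistence rules hold. Let $\rho=(P,Q,R)$, let $u$ be almost always alive at $s$, and let $[u]$ have $P$ at $[s]$. Then (d) shows that $[c_\rho(s,u)]$ witnesses $(P\wedge Q)\U R$. In the dense case, (e) gives $[s]<[d(s,s)]$, and $[s]<[d(s,s')]<[s']$ whenever $[s]<[s']$.
\end{proof}

\section{Decidability of expanding products over linear time}\label{s:decidability}

We now turn Theorem~\ref{thm:invariant} into a decision procedure and apply it to the products of Section~\ref{s:intro}. For a finite set $\mathcal N$ of configurations, let $\W(\mathcal N)$ be the order-ideal of the configurations into which no member of $\mathcal N$ embeds.

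\begin{lemma}\label{lem:basis}
Every order-ideal of $\m K$ has the form $\W(\mathcal N)$ with $\mathcal N$ finite.
\end{lemma}

\begin{proof}
It suffices to show that $\m K$ is well-quasi-ordered. In case (L), configurations are words over the alphabet of subsets of $\Pi$, and Higman's theorem applies. In case (T), they are finite labelled forests. Add to each a new root with a special label. An injective map of the resulting trees that preserves labels and meets fixes the new root, and it preserves and reflects the order. It therefore restricts to an embedding of configurations, and Kruskal's theorem applies.
\end{proof}

\begin{lemma}\label{lem:recognition}
Given $\Sp$ and a finite set $\mathcal N$, it is decidable whether $\W(\mathcal N)$ is an invariant for $\Sp$, and whether it is a dense one.
\end{lemma}

\begin{proof}
Both structures $\m U$ are definable in the full binary tree. The rationals are isomorphic to its nodes in the infix order, and the map $n_1\cdots n_k\mapsto1^{n_1}0\cdots1^{n_k}0$ identifies $\N^*$ with a definable set of nodes under the prefix order. By Rabin's theorem, the monadic second-order theory of $\m U$ with a predicate for finiteness is decidable.

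A labelled set is a tuple of subsets of $\m U$, and so is a set of requests. It is a first-order property of such tuples that a labelled set satisfies $\theta$, or that it contains no copy of a member of $\mathcal N$. The same is true of the notions of labelled subset, update, fulfilling and keeping. Hence each of (I1)--(I4) for $\W(\mathcal N)$ is a sentence of this theory, computable from $\Sp$ and $\mathcal N$.
\end{proof}

\begin{theorem}\label{thm:decidable}
Let time range over all strict linear orders, or let it be $\langle\Q,<\rangle$. It is decidable
\begin{enumerate}[(i)]
\item whether a positive modal formula is satisfiable in an expanding model;
\item whether a positive monodic formula is satisfiable in an expanding model whose states are strict linear orders.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:renaming}, it suffices to decide whether a specification has a model, in case (T) for (i) and in case (L) for (ii). As noted in Section~\ref{s:prelim}, the specifications without a model are recursively enumerable. By Theorem~\ref{thm:invariant} and Lemma~\ref{lem:basis}, a specification has a model if and only if some $\W(\mathcal N)$ is an invariant. By Lemma~\ref{lem:recognition}, this condition is recursively enumerable as well.

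With dense invariants, the same argument decides satisfiability over dense orders without a last point. Given a countable model of this kind, discard the moments before the one at which the formula holds. The remaining time is isomorphic to the nonnegative rationals. Repeating the first state at all negative rationals gives a model over $\Q$ and does not affect truth at $0$.
\end{proof}

The frames for $\m{K4}$ are the transitive ones, and those for $\m{K4.3}$ are also weakly connected: any two distinct successors of a point are comparable. The frames for $\m{S4}$ and $\m{S4.3}$ are, respectively, the reflexive ones among these. The language of $(L_1\times L_2)^e$ has the modalities $\F$ and $\Diamond$, and each state is required to be a subframe of all later states.

\begin{corollary}\label{cor:products}
The logic $(L_1\times L_2)^e$ is decidable whenever $L_1\in\{\m{K4.3},\m{S4.3}\}$ and $L_2\in\{\m{K4},\m{S4},\m{K4.3},\m{S4.3}\}$.
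\end{corollary}

\begin{proof}
Replacing $\F\varphi$ by $\varphi\vee\F\varphi$ reduces $L_1=\m{S4.3}$ to $L_1=\m{K4.3}$. Indeed, the replacement has no effect on reflexive frames, and on other frames it amounts to taking the reflexive closure. The corresponding replacement of $\Diamond$ reduces $\m{S4}$ and $\m{S4.3}$ to $\m{K4}$ and $\m{K4.3}$ in the second component.

It remains to pass from frames for $\m{K4.3}$ to strict linear orders, which is done by bulldozing. Suppose that a formula holds at a moment $t_0$ and a point $a_0$. Keep only $t_0$ and its successors, and in each state only $a_0$ and the points above it. Time is now a chain of clusters. Replace each cluster $C$ of reflexive points by $\N\times C$, ordered lexicographically with respect to some strict linear order on $C$. The result is a strict linear order, and its projection onto the old time is a bounded morphism. Pulling the states back along the projection preserves truth. For $L_2=\m{K4}$, Theorem~\ref{thm:decidable}(i) now applies.

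For $L_2=\m{K4.3}$, the union of the states is also a chain of clusters. Perform the same replacement on this union, and replace each state by its inverse image. The new states are expanding strict linear orders. Each projects onto the old state by a bounded morphism, and the projections do not depend on time. Truth is again preserved, and Theorem~\ref{thm:decidable}(ii) applies.
\end{proof}

\begin{remark}
Part (ii) of Theorem~\ref{thm:decidable} allows the states to be confined to any finitely axiomatizable class of linear orders, since the axioms can be made part of the formula. Likewise, the positive formula $(\bot\U\top)\wedge\G(\bot\U\top)$ gives every moment an immediate successor. Thus decidability holds over the class of all such flows, in contrast with the single flow $\langle\N,<\rangle$. Our procedure is an unbounded search, and we do not determine the complexity of these problems.
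\end{remark}

\section{Negated until and undecidability}\label{s:until}

The evaluation in Lemma~\ref{lem:approximation} never has to return to an earlier part of time. A negated until can demand exactly that, and we show in this section that decidability is then lost. Subsection~\ref{ss:formula} associates a modal formula with a counter machine. The two subsections that follow show that it is satisfiable precisely when the machine runs forever.

\subsection{The formula of a machine}\label{ss:formula}

Let $\Sigma=\{\s{inc}_i,\s{dec}_i,\s{zero}_i\mid i=1,2\}$. A \emph{machine} is a finite set $\Delta$ of transitions, each with a source, a target and a letter $a_\delta\in\Sigma$, and with a distinguished transition $\delta_0$ whose letter is $\s{zero}_1$. We say that $\delta'$ \emph{follows} $\delta$ if the source of $\delta'$ is the target of $\delta$. Given a sequence $\delta_0,\delta_1,\dots$, write $a_n=a_{\delta_n}$ and $w_n=a_n\cdots a_1a_0$, and let $\#_a(w)$ count the occurrences of $a$ in $w$. The sequence is an \emph{infinite computation} if each transition follows the preceding one and, for all $n$ and $i$,
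\begin{equation}\label{eq:tests}
\begin{aligned}
a_n=\s{dec}_i&\quad\text{implies}\quad\#_{\s{dec}_i}(w_n)\leq\#_{\s{inc}_i}(w_n),\\
a_n=\s{zero}_i&\quad\text{implies}\quad\#_{\s{inc}_i}(w_n)\leq\#_{\s{dec}_i}(w_n).
\end{aligned}
\end{equation}
These conditions say that two counters starting at zero never become negative and pass all zero tests. It is undecidable whether a machine has an infinite computation~\cite{Min67}.

The formula will produce points $y_0,y_1,\dots$ such that the chains starting at $y_n$ spell exactly the subwords of $w_n$ during some interval. The point $y_n$ \emph{writes} its word above $y_{n+1}$ and later \emph{reads} it back. Since insertions can only lengthen chains, the writing gives a lower bound and the reading an upper bound.

We use as variables the letters $a\in\Sigma$, together with $\s{busy}$, $\s{hit}$, $\s{new}$, $\s{on}$, $\s{read}$, $\s{test}$, $\s{out}_a$ for $a\in\Sigma$, and $\s{write}_\delta$ for $\delta\in\Delta$. Put $\Box^+\varphi=\varphi\wedge\Box\varphi$, $\Diamond^+\varphi=\varphi\vee\Diamond\varphi$, $\G^+\varphi=\varphi\wedge\G\varphi$, and
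\begin{align*}
\s{Soon}\,\varphi&=\F\top\wedge\neg(\neg\varphi\U\top),\\
\s{During}\,\varphi&=(\s{busy}\wedge\varphi)\U\neg\s{busy},\\
\s{End}\,\varphi&=\s{busy}\U(\neg\s{busy}\wedge\varphi).
\end{align*}
Thus $\s{Soon}\,\varphi$ holds at $t$ if $t$ is not the last moment and $\varphi$ holds somewhere in every interval $(t,t')$. All negated occurrences of $\U$ will be inside $\s{Soon}$. Further, let
\begin{align*}
\s{Src}_{a,a'}&=a\to\big((\s{busy}\wedge\Box\neg\s{hit})\U(\s{busy}\wedge\Box\neg\s{hit}\wedge\s{hit}\wedge\s{out}_{a'})\big),\\
\s{Src}&=\textstyle\bigwedge_{a}\s{Src}_{a,a},\\
\s{Tgt}&=\s{During}\,\textstyle\bigwedge_a\big(\s{out}_a\to\Diamond(\s{new}\wedge a)\big),\\
\s{Tgt}^+&=\s{During}\,\textstyle\bigwedge_a\big(\s{out}_a\to\Diamond^+(\s{new}\wedge a)\big),\\
\s{Ready}_\delta&=a_\delta\wedge\s{Soon}\,\s{write}_\delta\wedge\s{Soon}\,\s{test}\wedge(\s{on}\U\top).
\end{align*}
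Let $\alpha$ be the conjunction of the following formulas, over all $a$, $i$ and $\delta$:
\begin{enumerate}[({A}1)]
\item exactly one letter holds, and $a\to\G a$;
\item $\s{new}\to\s{Tgt}$;
\item $\s{read}\vee\s{test}\vee\s{write}_\delta\to\neg\s{busy}$;
\item $\s{write}_\delta\to\Box^+\s{Src}\wedge\s{End}\,\s{Soon}\,\s{read}$;
\item $\s{read}\vee\s{test}\to\s{Tgt}^+$;
\item $\s{test}\wedge\s{dec}_i\to\Box^+\s{Src}_{\s{dec}_i,\s{inc}_i}$ and $\s{test}\wedge\s{zero}_i\to\Box^+\s{Src}_{\s{inc}_i,\s{dec}_i}$.
\end{enumerate}
Let $\beta$ be the conjunction of
\begin{enumerate}[({B}1)]
\item $p\to\Box p$ and $\neg p\to\Box\neg p$, for $p=\s{busy}$ and $p=\s{out}_a$;
\item $\Diamond\s{write}_\delta\to\bigvee_{\delta'\text{ follows }\delta}\Diamond(\s{Tgt}\wedge\s{End}\,\s{Ready}_{\delta'})$;
\item $\Diamond\s{read}\to\Box(\s{on}\to\Box\s{Src})$.
\end{enumerate}
Finally, put
\[
\varphi_\Delta=\G^+\Box^+\alpha\;\wedge\;\G^+\beta\;\wedge\;\Diamond(\s{Ready}_{\delta_0}\wedge\G\Box\bot).
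\]

\subsection{From models to computations}

Suppose that $\varphi_\Delta$ holds in an expanding model at a moment $t_0$ and a point, which we call the \emph{root}. We consider only moments $t\geq t_0$, and at each of them only the root and the points above it. By (B1), the variables $\s{busy}$ and $\s{out}_a$ depend on the moment alone. Let $e(t)$ be the first moment after $t$ that is not busy, if there is one. Each of $\s{During}\,\varphi$ and $\s{End}\,\varphi$ implies at $t$ that $e(t)$ exists. The former then says that $\varphi$ holds throughout $(t,e(t))$, and the latter that it holds at $e(t)$.

By (A1), each point has a letter that never changes, so a chain $x_1\sq\dots\sq x_k$ spells a word. Let $\Ch(y,t)$ consist of the empty word and the words spelled at $t$ by chains with $y\sq x_1$. Define $\Ch^+(y,t)$ in the same way, allowing also $x_1=y$. Both sets increase with $t$. We write $\da w$ for the set of subwords of $w$.

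\begin{lemma}\label{lem:transfer}
Suppose that $x_1\sq\dots\sq x_k$ at $t$, and that each $x_j$ has the letter $b_j$ and satisfies $\s{Src}_{b_j,b'_j}$ at $t$. If $z$ satisfies $\s{Tgt}$ at $t$, then $b'_1\cdots b'_k\in\Ch(z,e(t))$. If $z$ satisfies $\s{Tgt}^+$ at $t$, then $b'_1\cdots b'_k\in\Ch^+(z,e(t))$.
\end{lemma}

\begin{proof}
Let $t_j>t$ witness the until in $\s{Src}_{b_j,b'_j}$ at $x_j$. All moments in $(t,t_j]$ are busy, so $t_j<e(t)$ and $e(t_j)=e(t)$. Throughout $(t,t_j]$ no point above $x_j$ has $\s{hit}$, whereas $x_{j+1}$ has it at $t_{j+1}$. Hence $t_1<\dots<t_k$.

The variable $\s{out}_{b'_j}$ holds at $t_j$. So at $t_1$ there is a point $z_1$ with $\s{new}\wedge b'_1$ that is above $z$ or, in the case of $\s{Tgt}^+$, possibly equal to $z$. If $z_j$ has $\s{new}$ at $t_j$ and $j<k$, then (A2) gives a point $z_{j+1}$ above $z_j$ with $\s{new}\wedge b'_{j+1}$ at $t_{j+1}$. The chain $z_1\sq\dots\sq z_k$ is still present at $e(t)$.
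\end{proof}

\begin{lemma}\label{lem:sound}
If $\varphi_\Delta$ is satisfiable in an expanding model, then $\Delta$ has an infinite computation.
\end{lemma}

\begin{proof}
We choose the transitions $\delta_n$ recursively. With $\delta_n$ we choose a point $y$ above the root and moments $s<d$ such that $d$ is not busy, $y$ satisfies $\s{Ready}_{\delta_n}$ at $s$, and
\begin{equation}\label{eq:exact}
w_n\in\Ch^+(y,s),\qquad\Ch^+(y,d)\subseteq\da w_n.
\end{equation}
For $n=0$, let $s=t_0$, let $y$ witness the last conjunct of $\varphi_\Delta$, and let $d$ be any later moment at which $y$ has $\s{write}_{\delta_0}$. By (A3), $d$ is not busy. No point is above $y$ at $d$, so \eqref{eq:exact} holds.

Assume that $y$, $s$ and $d$ have been chosen for $\delta_n$. Observe that if $s<t<d$ and $e(t)$ exists, then $e(t)\leq d$, and therefore
\begin{equation}\label{eq:bound}
\Ch^+(y,e(t))\subseteq\da w_n.
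\end{equation}

We first verify \eqref{eq:tests}. Choose $t\in(s,d)$ at which $y$ has $\s{test}$. Suppose that $a_n=\s{dec}_i$, and let $k=\#_{\s{dec}_i}(w_n)$. A chain spelling $w_n$ has a subchain of $k$ points with the letter $\s{dec}_i$. By (A5), (A6) and Lemma~\ref{lem:transfer}, the word $\s{inc}_i^k$ belongs to $\Ch^+(y,e(t))$. Now \eqref{eq:bound} gives $k\leq\#_{\s{inc}_i}(w_n)$. The case $a_n=\s{zero}_i$ is symmetric.

Next, use $\s{Soon}\,\s{write}_{\delta_n}$ twice to find moments $s<t<t'<d$ at both of which $y$ has $\s{write}_{\delta_n}$. By (A4), the moment $s'=e(t)$ exists, and by (A3), $s'\leq t'<d$. By (B2), there are a transition $\delta_{n+1}$ following $\delta_n$ and a point $y'$ above the root that satisfies $\s{Tgt}$ at $t$ and $\s{Ready}_{\delta_{n+1}}$ at $s'$. Lemma~\ref{lem:transfer} and (A4) give $w_n\in\Ch(y',s')$. The letter of $y'$ is $a_{n+1}$, so $w_{n+1}\in\Ch^+(y',s')$.

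At $s'$, the point $y'$ satisfies $\s{on}\U\top$, and by (A4) the point $y$ satisfies $\s{Soon}\,\s{read}$. Hence there is $d'\in(s',d)$ at which $y'$ has $\s{on}$ and $y$ has $\s{read}$. By (A3), $d'$ is not busy. At $d'$, all points above $y'$ satisfy $\s{Src}$ by (B3), and $y$ satisfies $\s{Tgt}^+$ by (A5). Lemma~\ref{lem:transfer} and \eqref{eq:bound} now give
\[
\Ch(y',d')\subseteq\Ch^+(y,e(d'))\subseteq\da w_n.
\]
It follows that $\Ch^+(y',d')\subseteq\da w_{n+1}$. Thus $y'$, $s'$ and $d'$ are as required for $\delta_{n+1}$.
\end{proof}

\subsection{From computations to models}

Let $\m C$ be the strict linear order $\ast\sq\dots\sq y_2\sq y_1\sq y_0$.

\begin{lemma}\label{lem:complete}
If $\Delta$ has an infinite computation, then $\varphi_\Delta$ is satisfiable in a model with time $\Q$ in which every state has the underlying order $\m C$.
\end{lemma}

\begin{proof}
Fix an infinite computation. Give $y_n$ the letter $a_n$, and give $\ast$ any letter.

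We define \emph{periods of level $n$}, which are open intervals with rational endpoints. The only period of level $0$ is $(0,1)$. In each period $(p,q)$ of level $n$, choose rationals $q=q_0>q_1>\cdots$ converging to $p$. In each interval $(q_{j+1},q_j)$ choose three disjoint nondegenerate closed intervals with rational endpoints. From left to right, call them a \emph{read}, a \emph{test} and a \emph{write} of level $n$, and omit the read if $n=0$. If $e$ is the right endpoint of this write, declare $(e,q_j)$ to be a period of level $n+1$. The reads, tests and writes of all levels, which we call \emph{operations}, are pairwise disjoint.

Let $\s{busy}$ hold everywhere at the interior moments of operations, and let $y_n$ have $\s{on}$ during the periods of level $n$. At the left endpoint of a read, test or write of level $n$, respectively, let $y_{n-1}$ have $\s{read}$, let $y_n$ have $\s{test}$, or let $y_n$ have $\s{write}_{\delta_n}$.

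To each operation we attach chains $x_1\sq\dots\sq x_k$ and $z_1\sq\dots\sq z_k$ of the same length.
\begin{itemize}
\item For a write of level $n$, both chains are $y_n,\dots,y_0$.
\item For a read of level $n$, both are $y_{n-1},\dots,y_0$.
\item For a test of level $n$ with $a_n=\s{dec}_i$, the $x_j$ are all the points among $y_n,\dots,y_0$ with the letter $\s{dec}_i$. The $z_j$ are equally many of these points with the letter $\s{inc}_i$; they exist by \eqref{eq:tests}. If $a_n=\s{zero}_i$, interchange the two letters. If $a_n=\s{inc}_i$, both chains are empty.
\end{itemize}
Choose moments $t_1<\dots<t_k$ in the interior of the operation. At $t_j$, let $x_j$ have $\s{hit}$, let $z_j$ have $\s{new}$, and let $\s{out}_a$ hold everywhere for the letter $a$ of $z_j$. All variables are false where we have not made them true.

We check $\varphi_\Delta$ at the moment $0$ and the point $\ast$. Formulas (A1), (A3) and (B1) are immediate, and (A2) holds because the $z_j$ form a chain. Consider the left endpoint of an operation. There, $x_j$ satisfies $\s{Src}_{b,b'}$, where $b$ and $b'$ are the letters of $x_j$ and $z_j$, because no point above $x_j$ is hit before or at $t_j$. Also, $\s{Tgt}$ holds at each point below all $z_j$, and $\s{Tgt}^+$ holds at each point below or equal to all $z_j$. This gives (A5), (A6) and the first conjunct in (A4).

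At the left endpoint of a period of level $n$, the point $y_n$ satisfies $\s{Ready}_{\delta_n}$. If $n\geq1$, then $y_{n-1}$ satisfies $\s{Soon}\,\s{read}$ there. The right endpoint of a write of level $n$ begins a period of level $n+1$, so we obtain the rest of (A4), and also (B2) with the witness $y_{n+1}$. The last conjunct of $\varphi_\Delta$ is witnessed by $y_0$.

Finally, a read of level $n$ meets no period of higher level. At its left endpoint, therefore, only $y_0,\dots,y_n$ have $\s{on}$. The points above these are among $y_{n-1},\dots,y_0$, all of which satisfy $\s{Src}$. This gives (B3).
\end{proof}

The two preceding lemmas yield our last result.

\begin{theorem}\label{thm:undecidable}
Let $\mathcal C$ be a class of expanding models that contains all models with time $\Q$ whose states have the constant underlying frame $\m C$, or all those whose states have the reflexive closure of $\m C$ as their constant underlying frame. Then satisfiability of modal formulas in $\mathcal C$ is undecidable. In particular, this holds over all linear orders and over $\Q$ when the states are frames for any one of $\m{K4}$, $\m{S4}$, $\m{K4.3}$ and $\m{S4.3}$.
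\end{theorem}

\begin{proof}
In the first case, Lemmas~\ref{lem:sound} and~\ref{lem:complete} show that $\varphi_\Delta$ is satisfiable in $\mathcal C$ if and only if $\Delta$ has an infinite computation.

In the second case, take a fresh variable $c$. Replace $\Diamond\psi$ throughout $\varphi_\Delta$, including inside $\Box$, by
\[
\big(c\wedge\Diamond(\neg c\wedge\Diamond\psi)\big)\vee\big(\neg c\wedge\Diamond(c\wedge\Diamond\psi)\big).
\]
Then add the conjunct $\G^+\Box^+((c\to\G c)\wedge(\neg c\to\G\neg c))$, in which $\Box$ is the original operator. Call the result $\varphi'_\Delta$. The substituted modality is the diamond of the relation $\sq'$, where $x\sq'x'$ if $x\sq z\sq x'$ for some $z$ that differs from $x$ in the value of $c$. This relation is transitive.

Suppose that $\varphi'_\Delta$ holds at some moment and point. Restrict the model to that moment and the later ones, and to that point and those above it. The added conjunct ensures that $\sq'$ increases with time. We thus have an expanding model of $\varphi_\Delta$, and Lemma~\ref{lem:sound} applies.

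Conversely, take the model of Lemma~\ref{lem:complete}, pass to the reflexive closure of $\m C$, and make $c$ true exactly at the points $y_n$ with $n$ even. Then $\sq'$ is the strict order of $\m C$, so $\varphi'_\Delta$ holds at $0$ and $\ast$.
\end{proof}

\end{document}
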